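# The Holevo bound and data processing characterize Jordan state spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mixing entropy of a finite-dimensional convex state space obeys the Holevo bound if and only if the state space is that of a Euclidean Jordan algebra. The same spaces are characterized by the existence of an entropy, vanishing on pure states, whose relative entropy obeys the data processing inequality. This proves a normalized form of a conjecture of Harremoës in every rank. Bodies of constant width show that the normalization cannot be omitted. We also prove that the purity-preservation axiom is redundant in the finite-dimensional Alfsen–Shultz characterization of Jordan state spaces. No symmetry, smoothness or composition rule is assumed. One step borrows from the method of Baez and Fritz for characterizing relative entropy through measurements equipped with sections.

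## 1. Introduction

### 1.1 Setting

A *state space* is a nonempty compact convex set $K$ of finite dimension. We view it as the base $\{\operatorname{tr}=1\}$ of a cone $C$ in $V=\operatorname{span}K$. Affine functions on $K$ are then linear functionals on $V$. Write $K^\circ$ for the relative interior and $V_0=\ker\operatorname{tr}$.

*Pure states* are extreme points. An *effect* is any affine map $K\to[0,1]$. A *measurement* is a tuple $M=(e_1,\dots,e_m)$ of effects with sum $1$. States $x_1,\dots,x_m$ are *perfectly distinguishable* if $e_i(x_j)=\delta_{ij}$ for some measurement.

We call $K$ *Jordan* if it is affinely isomorphic to the set of trace-one squares in a Euclidean Jordan algebra. These spaces are the direct sums of balls, of real, complex and quaternionic density matrices, and of $3\times3$ octonionic density matrices [FK].

Let $H$ be Shannon entropy and $h(t)=H(t,1-t)$. For a function $S:K\to\mathbb R$ and a finite ensemble $(p_i,x_i)$ with mean $\bar x$, consider the inequalities

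$$H(M\bar x)-\sum_i p_iH(Mx_i)\ \le\ S(\bar x)-\sum_i p_iS(x_i)\ \le\ H(p).$$

The left one, required for all ensembles and measurements, is the *Holevo bound*. It says that $S-H\circ M$ is concave for every $M$. The right one, required for all ensembles, is the *mixing bound*.

The *mixing entropy* $S_{\rm mix}(x)$ is the infimum of $H(p)$ over all finite decompositions $x=\sum p_ia_i$ into pure states.

A concave function $S$ has a relative entropy, or Bregman divergence,

$$D_S(x\|y)=S(y)-S(x)+S'(y;x-y)\in[0,\infty],$$

where $S'$ is the one-sided directional derivative.

### 1.2 Results

**Theorem 1.** *For a state space $K$ with more than one point, the following are equivalent.*

- **(a)** *$K$ is Jordan.*
- **(b)** *$S_{\rm mix}$ obeys the Holevo bound.*
- **(c)** *Some function $S:K\to\mathbb R$ vanishing on pure states obeys the Holevo and mixing bounds.*
- **(d)** *Some nonzero continuous concave function $S$ vanishing on pure states satisfies $D_S(\Phi x\|\Phi y)\le D_S(x\|y)$ for all $x,y\in K$ and all affine $\Phi:K\to K$.*

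*In (b) and (c) the entropy is the von Neumann entropy $-\operatorname{tr}(x\circ\log x)$. In (d) it is a positive multiple of the von Neumann entropy, unless $K$ is a ball.*

The proof rests on a geometric theorem.

**Theorem 2.** *Let $\mathcal P$ be a set of unit vectors in a finite-dimensional Euclidean space $V\ne0$. Suppose that:*

- **(E1)** *$\langle a,b\rangle\ge0$ for all $a,b\in\mathcal P$;*
- **(E2)** *there is $u\in V$ with $\langle u,a\rangle=1$ for all $a\in\mathcal P$;*
- **(E3)** *every vector is a linear combination of pairwise orthogonal elements of $\mathcal P$.*

*Then $V$ has a Euclidean Jordan product with unit $u$ and trace $\langle u,\cdot\rangle$ whose set of primitive idempotents is $\mathcal P$.*

**Corollary 3.** *Suppose that for each pure state $a$ of $K$ there is a least effect $\hat a$ with $\hat a(a)=1$. Suppose also that $\hat a(b)=\hat b(a)$ for all pure $a,b$. Then $K$ is Jordan.*

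### 1.3 Previous results and what is new

**The Holevo bound.** Entropies on general state spaces were studied by Barnum et al. [B+] and by Short and Wehner [SW]. In [B+] it is proved that $S_{\rm mix}$ is not concave on a non-simplicial polytope, which rules out (b) for those spaces. The same paper derives information causality for theories in which mixing and measurement entropy agree, are strongly subadditive, and obey the Holevo bound. Kimura, Ishiguro and Fukui [KIF] note that none of the standard entropies obeys the Holevo bound in general. Theorem 1 determines exactly when $S_{\rm mix}$ does. In particular, in finite dimension and with all effects allowed, the hypotheses of [B+] hold only for Jordan systems.

**Data processing.** Harremoës conjectured that, under regularity conditions, a well-behaved Bregman divergence forces a Jordan structure [H1, H2]. He treated rank two in [H3] and recorded in [H4] that representation theorems in higher rank were not available. The implication (d)⇒(a) gives such a theorem in every rank. Section 7 shows that the rank-two statement of [H3], which has no normalization, needs an additional hypothesis.

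**Geometric characterizations.** Alfsen and Shultz [AS, Theorem 9.33] derive Jordan structure from three assumptions: projectivity, symmetry of transition probabilities, and preservation of purity by filters. See also Araki [Ar] and [BMU, §IV]. Barnum and Hilgert [BH] avoid the last assumption when the symmetry group is transitive on frames, using a classification of regular convex bodies. Systems without purity preservation or such symmetry were studied in [BBKM] and by Niestegge [N], who proposed them as a potential extension of quantum theory. Corollary 3 shows that, in finite dimension and with symmetric transition probabilities, they are all Jordan.

The new results are Theorem 2, Corollary 3, and the implications from (b), (c) and (d) to (a). The converse implications are short deductions from known theorems. The title of the recent preprint [X] also announces an entropic derivation of quantum theory, from "intersubjective observables". I could not consult its text, so I make no comparison with it.

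### 1.4 Method

Baez and Fritz [BF] characterize relative entropy on simplices by studying a measurement together with a stochastic right inverse. Their decisive step writes the prior as $\alpha p+(1-\alpha)p'$, where $p$ is the true distribution. This reduces the problem to one function of $\alpha$, the divergence of a certain bit from a biased bit.

Both devices have analogues on an unknown state space, and we apply the second in inequality (10). The largest $\alpha$ that works for all true states produces a binary measurement with a section through the prior. The entropy along every such section is the same function of one variable, up to an affine term. This constrains the shape of $K$ enough for Theorem 2 to apply.

## 2. Measurements with sections

Assume $\dim K\ge1$. A *splitting* is a triple $(a,b,e)$ with $a,b\in K$ and $e$ an effect such that $e(a)=1$ and $e(b)=0$. Its *section* is $s(t)=ta+(1-t)b$, so $e\circ s=\mathrm{id}_{[0,1]}$. The splitting is *interior* if $s(t)\in K^\circ$ for some, equivalently all, $t\in(0,1)$. Its *reverse* is $(b,a,1-e)$.

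For $x\in K^\circ$ and $y\in K$ put

$$\alpha(y,x)=\max\{\alpha:x-\alpha y\in C\},\qquad \alpha_*(x)=\inf_{y\in K}\alpha(y,x).$$

The next lemma is a form of the known fact that every point lies on an affine diameter; compare [H3].

**Lemma 4.** *The number $\alpha_*=\alpha_*(x)$ lies in $(0,1)$, and the infimum is attained at a pure state. For every minimizer $a$ there is a splitting $(a,b,e)$ with $x=s(\alpha_*)$.*

*Proof.* By cone duality,

$$1/\alpha(y,x)=\max\{f(y):f\ge0\text{ on }K,\ f(x)=1\}.$$

The set of such $f$ is compact because $x\in K^\circ$. The right side is therefore continuous and convex in $y$, and attains its maximum at a pure state. That maximum exceeds $1$, since some admissible $f$ is nonconstant.

Let $a$ be a minimizer of $\alpha(\cdot,x)$ and let $f$ be optimal for $a$. Then $e=\alpha_*f$ is an effect with $e(a)=1$ and $e(x)=\alpha_*$. It vanishes at the state $b=(x-\alpha_*a)/(1-\alpha_*)$. ∎

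Let $F:K\to\mathbb R$, and let $\varphi:[0,1]\to\mathbb R$ be continuous and convex with $\varphi(0)=\varphi(1)=0$. Call $(F,\varphi)$ *compatible* if:

- **(C1)** $F-\varphi\circ f$ is convex for every effect $f$;
- **(C2)** $F(s(t))=\varphi(t)+tF(a)+(1-t)F(b)$ for every splitting.

Call $\varphi$ *steep* if its right derivative tends to $-\infty$ at $0$.

**Lemma 5.** *Let $(F,\varphi)$ be compatible and let $(a,b,e)$ be an interior splitting.*

1. *There is an affine function $\xi$ with $F\ge\varphi\circ e+\xi$ on $K$ and equality on $[a,b]$.*
2. *If $\varphi$ is steep, then $e$ is the greatest effect vanishing at $b$ and the least effect equal to $1$ at $a$.*

*Proof.* (1) Let $\xi$ support the convex function $F-\varphi\circ e$ at the interior point $s(1/2)$. The difference $F-\varphi\circ e-\xi$ is nonnegative, affine on $[a,b]$ by (C2), and zero at the midpoint. So it vanishes on $[a,b]$.

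(2) Let $f$ be an effect with $f(b)=0$. Fix $y\in K$ and put $z_t=b+t(y-b)$. By (C1),

$$F(z_t)\le F(b)+\varphi(tf(y))+O(t).\tag{1}$$

By part 1, $F(z_t)\ge F(b)+\varphi(te(y))-O(t)$. Hence $[\varphi(tf(y))-\varphi(te(y))]/t$ is bounded below as $t\downarrow0$. If $f(y)>e(y)$, steepness makes this quotient tend to $-\infty$. So $f\le e$. Applying this to the reverse splitting gives the other assertion. ∎

**Lemma 6.** *Let $S_1,S_2$ be continuous and concave on state spaces $K_1,K_2$. Let $\Phi:K_1\to K_2$ be affine with $D_{S_2}(\Phi x\|\Phi y)\le D_{S_1}(x\|y)$ for all $x,y$. Then $S_1-S_2\circ\Phi$ is concave.*

*Proof.* Put $m=tx+(1-t)y$. If a concave function $S$ is differentiable along $[x,y]$ at $m$, then

$$S(m)-tS(x)-(1-t)S(y)=tD_S(x\|m)+(1-t)D_S(y\|m).$$

This applies to both $S_1$ and $S_2\circ\Phi$ for all but countably many $t$. Subtract the two identities and use continuity in $t$. ∎

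## 3. Proof of Theorem 2 and Corollary 3

The task is to show that spectral squaring is a quadratic map. We do this by computing the Laplacian of the sum of the cubes of the eigenvalues. Step 3 adapts ideas from the theory of isoparametric submanifolds [T] to a setting with only Lipschitz regularity.

### Step 1. Spectral calculus

Put $n=|u|^2$. For orthonormal $a_1,\dots,a_m\in\mathcal P$, (E2) gives $|u-\sum a_i|^2=n-m$. By (E3) and (E2), $u$ is the sum of some orthonormal family, so $n$ is an integer. Call an orthonormal $n$-tuple in $\mathcal P$ a *frame*. Every frame has sum $u$.

Every $x\in V$ lies in the span of a frame. To see this, choose $\varepsilon>0$ with $\varepsilon|x|<1$, and apply (E3) to $u+\varepsilon x$. This gives an orthonormal family $a_1,\dots,a_m$. If $\Pi$ is the orthogonal projection onto its span, then $u-\sum a_i=-\varepsilon(x-\Pi x)$. Thus $n-m<1$. So the family is a frame, and its span contains $u$ and $x$.

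A *decreasing frame* of $x$ is a frame with $x=\sum\lambda_ia_i$ and $\lambda_1\ge\dots\ge\lambda_n$. For $b\in\mathcal P$ and any frame, the numbers $\langle b,a_i\rangle$ form a probability vector. This has two consequences.

- **(F1)** The first member of a decreasing frame of $x$ maximizes $\langle x,\cdot\rangle$ on $\mathcal P$.
- **(F2)** If $b\in\mathcal P$ lies in the span of a frame, it is a member of that frame. Indeed, its probability vector has Euclidean norm $1$.

Let $x=\sum\lambda_ia_i$ and $y=\sum\mu_jb_j$ in decreasing frames. The matrix $(\langle a_i,b_j\rangle)$ is doubly stochastic, so

$$|x-y|^2=\sum_{i,j}\langle a_i,b_j\rangle(\lambda_i-\mu_j)^2.\tag{2}$$

As in the Hoffman–Wielandt argument, Birkhoff's theorem and the rearrangement inequality give $\langle x,y\rangle\le\sum\lambda_i\mu_i$. Equivalently, $|\lambda-\mu|\le|x-y|$. So the eigenvalue map $x\mapsto\lambda(x)$ is well defined and 1-Lipschitz. By (F2), $\mathcal P=\lambda^{-1}(1,0,\dots,0)$. Hence $\mathcal P$ and the set of frames are compact.

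Define

$$Q(x)=\sum\lambda_i^2a_i,\qquad P(x)=\sum\lambda_i^3.$$

Identity (2) does not use the ordering. Applied to the squared coefficients, it gives $|Q(x)-Q(y)|\le(|x|+|y|)\,|x-y|$. So $Q$ is well defined and locally Lipschitz.

If consecutive eigenvalues of $x$ differ by at least $\delta>0$, then

$$|a_j-b_j|\le3|x-y|/\delta\quad\text{for all }j.\tag{3}$$

Indeed, if $|x-y|\le\delta/2$, then $|\lambda_i-\mu_j|\ge\delta/2$ for $i\ne j$. In that case (2) gives

$$|a_j-b_j|^2=2\sum_{i\ne j}\langle a_i,b_j\rangle\le8|x-y|^2/\delta^2.$$

If $|x-y|>\delta/2$, the same bound follows from $|a_j-b_j|^2\le2$.

Let $U$ be the open set of vectors with $n$ distinct eigenvalues. By (3), on $U$ the decreasing frame $(a_i(x))$ is unique and locally Lipschitz.

The function $\lambda_1+\dots+\lambda_k$ is the maximum of $\langle x,b_1+\dots+b_k\rangle$ over all frames. It is therefore convex, and $a_1+\dots+a_k$ is a subgradient at $x$ for any decreasing frame of $x$. If $\lambda_k(x)=\lambda_{k+1}(x)$, this gives two different subgradients. Convex functions are differentiable almost everywhere, so $V\setminus U$ has measure zero.

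On $U$ these subgradients are continuous. Hence each $\lambda_i$ is $C^1$ there, with

$$\nabla\lambda_i=a_i,\qquad \nabla P=3Q.$$

Both $P$ and $Q$ are locally Lipschitz on all of $V$. So the distributional Laplacian of $P$ is the almost everywhere defined function $3\operatorname{Trace}DQ$.

### Step 2. Multiplicities

For $a\in\mathcal P$, let $N(a)$ be the union of the spans of the frames containing $a$. Then

$$x\in N(a)\iff a\text{ is the unique maximizer of }\langle x+Ra,\cdot\rangle\text{ on }\mathcal P\text{ for some }R\in\mathbb R.\tag{4}$$

For "⇒", take $R$ so large that $a$ has the strictly largest coefficient. For "⇐", (F1) shows that a decreasing frame of $x+Ra$ begins with $a$.

By (4), $N(a)$ is closed under addition. By definition it is closed under real multiples. So it is a linear subspace. Put $d(a)=\operatorname{codim}N(a)$.

**Claim A.** *For every frame $(a_i)$ and every $a'\in\mathcal P$, there is a frame $(a_i')$ with $a_1'=a'$ and $|a_i'-a_i|\le24n\,|a'-a_1|$ for all $i$.*

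Let $x=\sum(n-i)a_i$, and let $(b_i)$ be a decreasing frame of $x+4na'$. Comparing with $x+4na_1$ in (3) gives $|b_i-a_i|\le12n|a'-a_1|$. By (F1),

$$4n(1-\langle a',b_1\rangle)\le\langle x,b_1\rangle-\langle x,a'\rangle\le(n-1)(1-\langle a',a_1\rangle).$$

Thus $|a'-b_1|\le\frac12|a'-a_1|$. Repeat the construction with $(b_i)$ in place of $(a_i)$. The resulting frames converge geometrically to the required frame. This proves Claim A.

Moving the frame while keeping the coefficients fixed gives

$$\operatorname{dist}(x,N(a'))\le24n^{3/2}\,|x|\,|a-a'|\qquad(x\in N(a)).\tag{5}$$

For nearby $a,a'$, the orthogonal projections $N(a)\to N(a')$ and $N(a')\to N(a)$ are therefore injective. So $d$ is locally constant on $\mathcal P$.

**Claim B.** *There is $w\in V$ with $d(b)=\langle w,b\rangle$ for all $b\in\mathcal P$.*

Each nonempty level set $\mathcal P_k=\{d=k\}$ is compact and open in $\mathcal P$. Take $a\in\mathcal P\setminus\mathcal P_k$, and let $b$ maximize $\langle a,\cdot\rangle$ on $\mathcal P_k$. Outside $\mathcal P_k$, the function $\langle b,\cdot\rangle$ is bounded away from $1$. So for large $R$, the point $b$ is the unique maximizer of $\langle a+Rb,\cdot\rangle$ on all of $\mathcal P$.

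By (4), $a\in N(b)$. By (F2), $\langle a,b\rangle=0$. By (E1) and the choice of $b$, the vector $a$ is orthogonal to all of $\mathcal P_k$. Thus distinct level sets of $d$ are orthogonal.

Now fix one frame and set $w=\sum d(a_i)a_i$. For $b\in\mathcal P$ we get $\langle w,b\rangle=d(b)\sum\langle a_i,b\rangle=d(b)$. This proves Claim B.

### Step 3. The derivative of the frame

By Rademacher's theorem, all the maps $a_i(\cdot)$ are differentiable at almost every $x\in U$. Fix such an $x$. Write $a_i=a_i(x)$, $\lambda=\lambda(x)$, $E=\operatorname{span}(a_i)$ and $A_i=Da_i(x)$.

The derivative of a gradient is symmetric at any point where it exists, so $A_i$ is symmetric. The frame is constant along $E$ near $x$. Hence $A_i$ vanishes on $E$ and preserves $E^\perp$.

For $\mu\in\mathbb R^n$, let $A(\mu)$ be the restriction of $\sum\mu_iA_i$ to $E^\perp$. Differentiating $z=\sum\lambda_i(z)a_i(z)$ at $x$ gives $A(\lambda)=I$.

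Let $\mu$ have distinct entries, and put $y=\sum\mu_ia_i\in U$. Near $y$, relabel the decreasing frame as $\tilde a_i(\cdot)$ so that $\tilde a_i(y)=a_i$. Define, with constant coefficients,

$$\Psi(z)=z+\sum(\mu_i-\lambda_i)\,a_i(z).$$

Near $x$ this map shifts the eigenvalues and keeps the frame, so $\tilde a_i\circ\Psi=a_i(\cdot)$. It has the Lipschitz local inverse $z\mapsto z-\sum(\mu_i-\lambda_i)\tilde a_i(z)$. Its derivative $D\Psi(x)=I_E\oplus A(\mu)$ is therefore invertible.

It follows that $\tilde a_i$ is differentiable at $y$. Its derivative is $0$ on $E$ and $A_iA(\mu)^{-1}$ on $E^\perp$. This derivative is symmetric, because $\tilde a_i$ is also a gradient. So $A_i$ commutes with $A(\mu)$. Such $\mu$ span $\mathbb R^n$, so all the $A_i$ commute.

Diagonalize them simultaneously on $E^\perp$. On a common eigenvector, $A(\mu)$ acts by a linear form $\ell(\mu)$. We have $\ell(\lambda)=1$, and $\ell(\mu)\ne0$ whenever the entries of $\mu$ are distinct. The hyperplane $\ker\ell$ is thus covered by the finitely many hyperplanes $\{\mu_i=\mu_j\}$, and must equal one of them. Therefore

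$$E^\perp=\bigoplus_{i<j}V_{ij},\qquad A(\mu)=\frac{\mu_i-\mu_j}{\lambda_i-\lambda_j}\ \text{ on }V_{ij}.$$

In particular, $\operatorname{rank}A_i=\sum_{j\ne i}\dim V_{ij}$, where $V_{ji}=V_{ij}$.

We also have $\ker A_i=N(a_i)$. If $v\in N(a_i)$, then $a_i$ belongs to the frame of $x+tv$. For small $t$ it is the $i$-th member, by continuity, so $A_iv=0$. Conversely, if $A_iv=0$, then $a_i(x+tv)-a_i=o(t)$. By (5),

$$|t|\operatorname{dist}(v,N(a_i))=\operatorname{dist}(x+tv,N(a_i))=o(t),$$

so $v\in N(a_i)$. Hence $\sum_{j\ne i}\dim V_{ij}=d(a_i)$.

Finally, differentiate $Q$ at $y$. On $E^\perp$ the result is $A(\mu_1^2,\dots,\mu_n^2)A(\mu)^{-1}$. Thus

$$DQ(y)=2\mu_i\ \text{ on }\mathbb Ra_i,\qquad DQ(y)=\mu_i+\mu_j\ \text{ on }V_{ij}.\tag{6}$$

### Step 4. The product

Take $y=x$ in (6) and use Claim B. For almost every $x$,

$$\operatorname{Trace}DQ(x)=\sum_i\lambda_i\,(2+d(a_i))=\langle2u+w,x\rangle.$$

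So the distributional Laplacian of $P$ is a linear function. By Weyl's lemma, $P$ is smooth on all of $V$. It is homogeneous of degree three, so it is a cubic form. Hence $Q=\frac13\nabla P$ is a quadratic map.

Define $x\circ y=\frac12DQ(x)y$, and let $L(x)$ be multiplication by $x$. The product is bilinear and commutative, with $x\circ x=Q(x)$. The trilinear form $\langle x\circ y,z\rangle=\frac16D^3P(x,y,z)$ is symmetric.

For $x$ as in Step 3, formula (6) now extends by linearity to all $y\in E$. It shows that $L(u)=I$ and that the operators $L(y)$, $y\in E$, commute. Since $x\circ x\in E$, we get

$$L(x)L(x\circ x)=L(x\circ x)L(x).$$

This holds for almost every $x$, hence for every $x$. It is the Jordan identity, so $V$ is a Euclidean Jordan algebra with unit $u$.

On the span of any frame the product is coordinatewise, because $Q$ is. So the idempotents are the partial sums of frames, and $\langle u,\cdot\rangle$ counts their terms. The primitive idempotents are therefore exactly the elements of $\mathcal P$, and the trace is $\langle u,\cdot\rangle$. ∎

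### Proof of Corollary 3

The spectral decomposition below follows Niestegge [N].

If $\sum c_ia_i=0$ with the $a_i$ pure, then $\sum c_i\hat a_i(b)=\hat b(\sum c_ia_i)=0$ for every pure $b$. So $a\mapsto\hat a$ extends to a linear map $V\to V^*$. It defines a symmetric bilinear form with $\langle a,b\rangle=\hat a(b)$.

Suppose $f\ge0$ on $K$ attains its maximum $\mu>0$ at the pure state $a$. By minimality of $\hat a$, the functional $f-\mu\hat a$ is nonnegative. It vanishes at $a$, and $\hat a$ vanishes wherever $f$ does. Repeating this subtraction produces orthonormal pure states. These are linearly independent, so the process ends with $f=\sum_{j=1}^m\mu_j\hat a_j$.

Now let $f$ be strictly positive on $K$. Each $r_k=1-\hat a_1-\dots-\hat a_k$ is an effect, by induction, because $r_k(a_{k+1})=1$. Suppose $r_m\ne0$. Then $r_m\ge\mu\hat a$ for some pure $a$ and some $\mu>0$. This gives $\hat a_j(a)=\hat a(a_j)=0$ for all $j$, so $f(a)=0$, a contradiction. Thus $\sum\hat a_j=1$.

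Subtracting constants, we see that every functional is a linear combination of the $\hat a_j$ for some orthonormal family. So $V\to V^*$ is onto, hence bijective. Every vector is then a linear combination of orthonormal pure states, and the form is positive definite. Conditions (E1)–(E3) hold for the pure states, with $u$ the vector representing $\operatorname{tr}$. By Theorem 2, $K$ is the convex hull of the primitive idempotents of a Euclidean Jordan algebra, so it is Jordan. ∎

*Remark.* In a projective state space, let $\pi$ be the filter onto a pure state $a$ and $\pi'$ its complement. Then $\operatorname{tr}\circ\pi$ is the least effect equal to $1$ at $a$. Indeed, if $f$ is an effect with $f(a)=1$, complementarity gives

$$1-f=(1-f)\circ\pi'\le\operatorname{tr}\circ\pi'=1-\operatorname{tr}\circ\pi.$$

So projectivity and symmetry of transition probabilities alone imply that $K$ is Jordan.

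## 4. The Holevo bound: (c) implies (a)

We use induction on $\dim K$. A point is Jordan, so let $\dim K\ge1$. Let $S$ satisfy (c), and put $F=-S$.

For perfectly distinguishable states the two bounds coincide:

$$S\Big(\sum p_ix_i\Big)=H(p)+\sum p_iS(x_i).\tag{7}$$

Thus $(F,-h)$ is compatible, and $-h$ is steep. Also $F$ is strictly convex, by (C1) applied to effects that separate points.

### Step 1. Measurements on faces extend

**Lemma 7.** *Let $(a,b,e)$ be an interior splitting and $G=\{x\in K:e(x)=1\}$. Every measurement on $G$ extends to a tuple of effects on $K$ with sum $e$.*

*Proof.* Let $W$ be the space of functionals $f$ with $|f|\le Re$ on $K$ for some $R>0$. It suffices to show that restriction from $W$ to the affine functions on $G$ is bijective, with positive inverse.

*Positivity.* Let $f\in W$ be nonnegative on $G$. Choose $R>0$ with $f_1=Re-f\ge0$, and put $m=\max_Kf_1$. Since $f_1(b)=0$, Lemma 5 gives $f_1\le me$. The maximum $m$ is therefore attained on $G$, where $f_1\le R$. Hence $f_1\le Re$, that is, $f\ge0$. Applying this to $\pm f$ shows that restriction is injective.

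*Surjectivity.* The image contains the constants. If it is a proper subspace, some nonzero vector $v$ parallel to $G$ is annihilated by $W$.

Replace $a$ by a point of the relative interior of $G$. The splitting stays interior, because the new point is a mixture that gives positive weight to the old one. Scale $v$ so that $a'=a+v\in G$.

Take $\xi$ from Lemma 5 and put $\tilde F=F-\xi$. Then $\tilde F\ge-h\circ e$, with equality on $[a,b]$. In particular $\tilde F\ge0$ on $G$ and $\tilde F(a)=0$. Strict convexity gives $\tilde F(a')>0$.

Fix $r\in(0,1)$. We claim that $s(t)-rta'\in C$ for small $t>0$. It suffices to check that

$$(1-t)f(b)+tf(a-ra')\ge0$$

on the compact set of effects $f$ with $\max_K f=1$. If $f(b)=0$, then $f\in W$ by Lemma 5. Also $f(a)>0$, because the splitting is interior. So $f(a-ra')=(1-r)f(a)>0$. Thus $f(a-ra')>0$ on an open neighbourhood of $\{f:f(b)=0\}$. Outside that neighbourhood, $f(b)$ is bounded below by a positive number. The claim follows.

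We may therefore write $s(t)=rt\,a'+(1-rt)y$ with $y\in K$ and $e(y)=(1-r)t/(1-rt)$. The mixing bound and $\tilde F(y)\ge-h(e(y))$ give

$$-h(t)=\tilde F(s(t))\ge rt\,\tilde F(a')-(1-rt)h(e(y))-h(rt).$$

Computing $H(rt,(1-r)t,1-t)$ by the chain rule in two ways gives

$$h(rt)+(1-rt)h(e(y))=h(t)+t\,h(r).$$

Hence $\tilde F(a')\le h(r)/r$. Letting $r\uparrow1$ contradicts $\tilde F(a')>0$. ∎

### Step 2. Spectral decomposition

Let $x\in K^\circ$. By Lemma 4, $x$ lies on an interior splitting $(a,b,e)$. Apply Lemma 7 to this splitting and its reverse. It follows that $S$ satisfies (c) on each of the proper faces $\{e=1\}$ and $\{e=0\}$.

By induction both faces are Jordan. So each of $a$ and $b$ is a mixture of pure states that are perfectly distinguishable within its face. Extend the two distinguishing measurements by Lemma 7 and concatenate them. This shows that $x$ is a mixture of pure states that are perfectly distinguishable in $K$. After discarding terms of weight zero, their barycentre also lies in $K^\circ$.

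Define an *$m$-family* to be $m$ perfectly distinguishable pure states with barycentre in $K^\circ$. Let $n$ be the largest possible $m$, so $2\le n\le\dim V$. By (7), $S\le\log n$ on $K^\circ$, with equality at the barycentre of every $n$-family. By strict concavity, all $n$-families have the same barycentre $c$. Put $u=nc$.

A concave function is continuous on $K^\circ$. So states near $c$ have $S>\log(n-1)$, and must be mixtures of $n$-families. For any $v\in V$ and small $\varepsilon>0$, the vector $c+\varepsilon v$ is a multiple of such a state. Since $c$ lies in the span of every $n$-family, **every $v\in V$ lies in the span of an $n$-family.**

### Step 3. The inner product

Let $v=\sum v_ia_i\in V_0$, where $(a_i)$ is an $n$-family. By (7),

$$F(c+tv)=-\log n+\tfrac n2t^2\sum v_i^2+O(t^3).$$

So $q(v)=\sum v_i^2$ does not depend on the family.

Let $M=(e_i)$ distinguish this family, and put $q_M(z)=\sum e_i(z)^2$. Since $e_i(c)=1/n$, for every $z\in V_0$ we have

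$$q(z)-q_M(z)=\lim_{t\to0}\frac{2}{nt^2}\,(F+H\circ M)(c+tz).$$

By the Holevo bound, $q-q_M$ is convex on $V_0$. In particular $q$ is continuous, and

$$q(z+v)+q(z-v)-2q(z)\ge2q_M(v)=2q(v).$$

This holds for all $z,v\in V_0$, since we may choose $M$ according to $v$. Substituting $(z+v,z-v)$ for $(z,v)$ gives the reverse inequality. So $q$ satisfies the parallelogram law, and is a positive definite quadratic form.

Extend it to $V$ by $q(v+tu)=q(v)+nt^2$. In the associated inner product, every $n$-family is orthonormal and $\operatorname{tr}=\langle u,\cdot\rangle$.

Take any $n$-family $(a_i)$ with measurement $M$. The quadratic form $q-q_M$ is convex on $V_0$ and invariant under translation by $u$, so it is positive semidefinite. It vanishes at each $a_i$, so $a_i$ lies in its kernel. This says that $\langle a_i,\cdot\rangle=e_i$, which is nonnegative on $K$.

Finally, write a pure state as $a=\sum v_ia_i$ in some $n$-family. Then $v_i=e_i(a)\ge0$, so $a$ is one of the $a_i$. Thus (E1)–(E3) hold for the set of pure states, and $K$ is Jordan by Theorem 2. Applying (7) to spectral decompositions shows that $S$ is the von Neumann entropy. ∎

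## 5. Data processing: (d) implies (a)

Put $F=-S$ and $D=D_S$. By Lemma 6,

$$F-F\circ\Phi\ \text{ is convex for every affine }\Phi:K\to K.\tag{8}$$

### Step 1. Reduction to one variable

Take two splittings, with sections $s,s'$ and effects $e,e'$. Apply (8) to $\Phi=s'\circ e$ and restrict along $s$. This shows that $F\circ s-F\circ s'$ is convex. By symmetry it is affine.

Hence (C2) holds for a single continuous convex $\varphi$ with $\varphi(0)=\varphi(1)=0$. Reversing a splitting gives $\varphi(t)=\varphi(1-t)$. Taking $\Phi=s\circ f$ in (8) gives (C1). So $(F,\varphi)$ is compatible.

### Step 2. $F$ is $C^2$ on $K^\circ$, with positive definite Hessian

For $x\in K^\circ$ and $v\in V_0$, let $g_x^+(v)$ and $g_x^-(v)$ be the upper and lower limits, as $t\to0$, of

$$t^{-2}\big(F(x+tv)+F(x-tv)-2F(x)\big).$$

Suppose $x'=(1-\varepsilon)x+\varepsilon y$ with $y\in K$ and $0\le\varepsilon<1$. Applying (8) to $z\mapsto(1-\varepsilon)z+\varepsilon y$ gives $(1-\varepsilon)^2g^\pm_{x'}\le g^\pm_x$. For nearby points of a compact subset of $K^\circ$, this applies in both directions with $\varepsilon=O(|x-x'|)$.

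By Alexandrov's theorem, $g^+_x=g^-_x$ is a finite quadratic form for a dense set of $x$. The comparison extends this to every $x\in K^\circ$, and shows that the common value $g_x$ is continuous in $x$.

By Schwarz's theorem, a continuous function of one variable with a continuous symmetric second derivative is $C^2$. So $F$ is $C^2$ along lines, with $\partial_v^2F=g(v)$. Its distributional Hessian is therefore the continuous field $g$, and $F\in C^2(K^\circ)$. We write $g_x(\cdot,\cdot)$ for the associated bilinear form.

Suppose $g_x(v)=0$ with $v\ne0$. Choose a functional $\ell$ with $\ell(v)=1$. For any $x'\in K^\circ$ and $v'\in V_0$, the map $z\mapsto x'+\delta\,\ell(z-x)v'$ sends $K$ into $K$ when $\delta>0$ is small. By (8), $\delta^2g_{x'}(v')\le g_x(v)=0$. So $F$ is affine. It vanishes on pure states, so $F=0$, contrary to hypothesis.

In particular, $\varphi$ is $C^2$ on $(0,1)$ with $\varphi''>0$.

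### Step 3. Two consequences of the sections

For an interior splitting, Lemma 5(1) gives $dF_{s(t)}=\varphi'(t)e+\xi$ on $V_0$. Differentiating in $t$ gives

$$g_{s(t)}(a-b,v)=\varphi''(t)\,e(v)\qquad(v\in V_0).\tag{9}$$

By (C2),

$$D(a\|s(t))=\gamma(t):=-\varphi(t)-(1-t)\varphi'(t).$$

This is the one-variable function of Baez and Fritz. It is strictly decreasing, since $\gamma'(t)=-(1-t)\varphi''(t)$.

Now let $x\in K^\circ$ and $y\in K$ with $y\ne x$. Write $x=\alpha y+(1-\alpha)z$ with $\alpha=\alpha(y,x)$ and $z\in K$. The affine map $e(\cdot)y+(1-e(\cdot))z$ sends $a$ to $y$ and $s(\alpha)$ to $x$. Hence

$$D(y\|x)\le\gamma(\alpha(y,x)).\tag{10}$$

### Step 4. First case: every interior splitting has pure endpoints

By Lemma 4 and (C2), $F(x)=\varphi(\alpha_*(x))$ on $K^\circ$. Let $c$ be the midpoint of an interior splitting. Then $\varphi(\alpha_*(c))=\varphi(1/2)$. Since $\varphi$ is symmetric and strictly convex, $\alpha_*(c)=1/2$. This says that $2c-K\subseteq K$, so $K$ is centrally symmetric about $c$.

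For each boundary point $a$, a supporting functional at $a$ now gives an interior splitting $(a,2c-a,e)$. Thus $4g_c(a-c)=\varphi''(1/2)$ for every boundary point. So $K$ is an ellipsoid, which is Jordan.

### Step 5. Second case: some interior splitting has a mixed endpoint

We first show that $\varphi$ is steep. Reversing the splitting if necessary, suppose $a_\pm=a\pm v\in K$ with $v\ne0$. Then $e(v)=0$, and $(a+rv,b,e)$ is a splitting for $|r|\le1$. By (C2),

$$F(s(t)+trv)=\varphi(t)+tF(a+rv)+(1-t)F(b).$$

The left side is $C^2$ in $r$ near $0$. Differentiating twice gives $g_{s(t)}(v)=\kappa/t$, where $\kappa>0$ does not depend on $t$. By (9), $v$ is $g_{s(t)}$-orthogonal to $a-b$. Hence $g_{s(t)}(a_+-b)\ge\kappa/t$.

Consider the affine self-map

$$\Phi(z)=\tfrac t2\,a_-+(1-\tfrac t2)\big(e(z)a_++(1-e(z))b\big).$$

It sends $s(\tau)$ to $s(t)$, where $\tau=t/(2-t)$. Its linear part sends $a-b$ to $(1-\frac t2)(a_+-b)$. By (8), and since $t\le2\tau$,

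$$\varphi''(\tau)\ge(1-\tfrac t2)^2\,\frac\kappa t\ge\frac{\kappa}{8\tau}.$$

This holds for all $\tau\in(0,1)$, so $\varphi$ is steep.

At any boundary point of $K$, some nonzero effect vanishes. Inequality (1) uses only (C1), and together with steepness it shows that such a point cannot minimize $F$. So $F$ attains its minimum at some $c\in K^\circ$. Since $dF_c=0$, we have $D(a\|c)=-F(c)$ for **every** pure state $a$.

Put $\alpha_*=\alpha_*(c)$. Lemma 4 supplies a pure state at the end of a splitting with $c=s(\alpha_*)$. So the common value $-F(c)$ equals $\gamma(\alpha_*)$. For any pure $a$, inequality (10) now gives $\gamma(\alpha_*)\le\gamma(\alpha(a,c))$. Since $\gamma$ is strictly decreasing, $\alpha(a,c)=\alpha_*$.

By Lemma 4 again, every pure $a$ belongs to an interior splitting $(a,b,\hat a)$ with $c=\alpha_*a+(1-\alpha_*)b$. By Lemma 5(2), $\hat a$ is the least effect equal to $1$ at $a$. By (9), for every pure $a'$,

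$$\hat a(a')=\alpha_*+\frac{g_c(a-c,\,a'-c)}{(1-\alpha_*)\,\varphi''(\alpha_*)}.$$

This is symmetric in $a$ and $a'$. By Corollary 3, $K$ is Jordan.

### Step 6. Identifying the entropy

If $K$ is not a ball, its Jordan algebra has rank at least three. Evaluate $F$ on a mixture of three members of a Jordan frame, using (C2) in two ways:

$$\varphi(p_1)+(1-p_1)\varphi(\sigma)=\varphi(p_2)+(1-p_2)\varphi(\tau),\qquad \sigma=\frac{p_2}{1-p_1},\quad\tau=\frac{p_1}{1-p_2}.$$

Applying $\partial_{p_1}\partial_{p_2}$ gives $\sigma(1-\sigma)\varphi''(\sigma)=\tau(1-\tau)\varphi''(\tau)$. The variables $\sigma$ and $\tau$ range independently over $(0,1)$. Hence $\varphi=-kh$ for some $k>0$. Repeated use of (C2) along a spectral decomposition shows that $S$ is $k$ times the von Neumann entropy. ∎

## 6. The remaining implications

**(b) implies (c).** The function $S_{\rm mix}$ vanishes on pure states. To obtain the mixing bound, concatenate pure decompositions of the $x_i$ and use the chain rule for $H$.

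**(a) implies (b) and (d).** We use two published theorems.

- *Lewis–Parrilo–Ramana* [LPR], based on Helton–Vinnikov. Let $p(t,\alpha,\beta)$ be a real homogeneous polynomial of degree $n$ with $p(1,0,0)=1$. Suppose it has only real roots in $t$ for all real $\alpha,\beta$. Then $p=\det(tI-\alpha X-\beta Y)$ for some real symmetric $n\times n$ matrices $X,Y$.
- *Frenkel* [Fr, Theorem 6]. For density matrices $X,Y$, the quantum relative entropy is

$$D(X\|Y)=\int_{-\infty}^{\infty}\frac{\operatorname{tr}\big((1-t)X+tY\big)_-}{|t|\,(t-1)^2}\,dt.\tag{11}$$

Let $S$ be the von Neumann entropy of a Euclidean Jordan algebra, and let $x,y$ be states. Apply the first theorem to the Jordan determinant $\det(tu-\alpha x-\beta y)$. We obtain density matrices $X,Y$ such that $\alpha x+\beta y$ and $\alpha X+\beta Y$ have the same eigenvalues for all real $\alpha,\beta$.

Hence $S$ is concave on $[x,y]$ and $D_S(x\|y)=D(X\|Y)$. Formula (11) therefore holds with $x,y$ in place of $X,Y$.

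In a Euclidean Jordan algebra,

$$\operatorname{tr}z_-=\min\{\operatorname{tr}v:v\in C,\ v+z\in C\}.$$

Indeed, $v=z_-$ is feasible. If $f$ is the support idempotent of $z_-$, every feasible $v$ satisfies $\operatorname{tr}v\ge\langle f,v\rangle\ge-\langle f,z\rangle=\operatorname{tr}z_-$.

So $\operatorname{tr}z_-$ does not increase under positive trace-preserving maps. By (11), $D_S$ does not increase under any affine map between Jordan state spaces. This includes the exceptional algebra, and proves (d).

Lemma 6 applied to a measurement gives the Holevo bound for $S$. Applied to the map $p\mapsto\sum p_ix_i$ from a simplex to $K$, it gives the mixing bound. The mixing bound gives $S\le S_{\rm mix}$, and spectral decomposition gives the reverse inequality. This proves (b) and completes the proof of Theorem 1. ∎

## 7. The role of the hypotheses

**Both bounds in (c) are needed.** The function $S_{\rm mix}$ obeys the mixing bound on every state space. On the square $[0,1]^2$, the function $h(x_1)+h(x_2)$ vanishes on pure states and obeys the Holevo bound [KIF].

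**The normalization in (d) is needed.**

**Proposition 8.** *On every convex body of constant width, the Bregman divergence $|x-y|^2$ is monotone under all affine self-maps.*

*Proof.* The difference body $K-K$ is a Euclidean ball centred at $0$. The linear part of an affine self-map of $K$ sends $K-K$ into itself, so it has operator norm at most $1$. ∎

For example, take the planar body with support function $1+\frac1{10}\cos3\theta$. It has constant width and is smooth and strictly convex, so it has rank two in the sense of [H3]. It is not centrally symmetric, so it is not an ellipse. The statement that a rank-two body with a monotone Bregman divergence must be a ball, as given in [H3, H4], therefore needs a further hypothesis.

**Two ways to obtain the normalization.** Let $F$ be continuous, convex and not affine, with monotone Bregman divergence $D$. Each of the following conditions implies (d), and hence that $K$ is Jordan.

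1. There is an indifferent prior: a state $c\in K^\circ$ such that $D(a\|c)$ has the same value $k$ for all pure $a$. The $C^2$ argument of Section 5 does not use the normalization, so $S=k-D(\cdot\|c)$ differs from $-F$ by an affine function and satisfies (d).
2. The affine automorphism group of $K$ is transitive on pure states. By (8), applied to an automorphism and its inverse, each automorphism changes $F$ by an affine function. Averaging over this compact group makes $F$ constant on pure states without changing $D$.

**What is not proved here.** I do not prove that the normalization in (d) can be dropped when $K$ has three perfectly distinguishable states. An implication stated in [H2] would give this in combination with Theorem 1, but I have not verified it and do not use it. All results above assume finite dimension and allow every effect.
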